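\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{mainquestion*}{Main Question}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ETR}{\mathrm{ETR}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\U}{\mathbb U}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\concat}{\mathbin{{}^\smallfrown}}

\title[Outer models are class-forcing extensions]{Every outer model generated by a set is a class-forcing extension}
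\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins and Reitz proved that the universe need not be a class-forcing extension of $\HOD$ by any forcing with definable forcing relations. We study what class forcing can produce when the forcing relations are not required to be definable, the extension being the model constructed from the ground model and the generic filter. We find a single class forcing, definable without parameters, whose generic extensions over any countable transitive model $M$ of $\ZFC$ are exactly the outer models of $M$ generated by a set. So this forcing preserves $\ZFC$, and yet every outer model of $M$ is contained in one of its extensions. A second $\ZFC$-preserving forcing realizes every countable transitive model in which $0^\sharp$ exists as a generic extension of its own $L$. Over a countable transitive model of G\"odel-Bernays set theory, every real is class generic if and only if the class forcing theorem fails. In the other direction, the model of Hamkins and Reitz is not an extension of its $\HOD$ by any definable class forcing at all. We also answer their question about transitive intermediate models.
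\end{abstract}

\maketitle

\section{Introduction}

Every set is generic over $\HOD$, by a theorem of Vop\v enka~\cite{VH}. In 2017, Hamkins and Reitz showed that the resulting extensions cannot always be combined into one.

\begin{theorem}[Hamkins and Reitz~\cite{HR}]\label{HRtheorem}
If $\ZFC$ is consistent, then some model of $\ZFC$ is not a generic extension of its $\HOD$ by any class forcing that is definable in that $\HOD$ and has definable forcing relations there.
\end{theorem}

Their proof turns on the last clause. The same clause is part of the definition of genericity in Friedman's refutation~\cite{Fr94} of the genericity conjecture of Beller, Jensen and Welch~\cite{BJW}, which said that a real not constructing $0^\sharp$ is generic over $L$. It is also used in the standard proof that $0^\sharp$ is not itself generic over $L$. But a definable class forcing need not have definable forcing relations~\cite{HKLNS}, and it has generic filters regardless. One would like to know how much genericity alone restricts the model.

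\begin{mainquestion*}
Which outer models of a countable transitive model $M$ of $\ZFC$ are generated by a generic filter for a class forcing definable in $M$?
\end{mainquestion*}

An \emph{outer model} of $M$ is a transitive model of $\ZFC$ that includes $M$ and has the same ordinals. A filter is generic if it meets every dense class definable in $M$ with parameters. The \emph{generic extension} $M[G]$ is the model constructed from $M$ and the pieces $G\cap a$ for $a\in M$, as in Cohen's ramified approach to forcing. If $M\models V=L$, this is just $L[G]$ up to the height of $M$. It agrees with the collection of values of the usual names whenever that collection satisfies $\ZF$, and so in particular for tame forcing. For the forcings built here we do not claim that the two agree, a point discussed in section~\ref{limits}. An outer model is \emph{generated by a set} if it has the form $M[y]$ for one of its sets of ordinals $y$.

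For such models, genericity turns out to be no restriction, even if one insists on a fixed forcing that preserves $\ZFC$.

\begin{maintheorem*}
There is a class forcing $\U$, definable without parameters, such that for every countable transitive model $M$ of $\ZFC$, the generic extensions of $M$ by $\U$ are exactly the outer models of $M$ generated by a set.
\end{maintheorem*}

Thus all generic extensions by $\U$ satisfy $\ZFC$. Every countable transitive model of $\ZFC+V=L[x]$ is a $\U$-extension of its $L$, even when $x=0^\sharp$. By Jensen's coding theorem, every outer model of $M$ is contained in a $\U$-extension.

The closest earlier work is Stanley's. He showed in~\cite{St98} that $0^\sharp$ can be class generic in a weak sense that he calls invisible. In~\cite{St03} he asked whether every outer model is a generic extension, and obtained positive results using amenable forcing notions and a largeness assumption on the models. So the discovery that $0^\sharp$ can be generic in some sense is his. What is new here, to our knowledge, is that one definable forcing works over all ground models, that it can be made to preserve $\ZFC$, and that its extensions can be identified exactly. The method transfers to class forcing the labelling systems of Ash~\cite{Ash} and the true stages of Montalb\'an~\cite{Mon} from computability theory. The role of their stage relations is played by a form of Friedman's stability predicate~\cite{Fr12}.

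In section~\ref{sharp}, we show that in the presence of $0^\sharp$ no generating set is needed: every countable transitive model with $0^\sharp$, whatever large cardinals it has, is a generic extension of its $L$ by one fixed $\ZFC$-preserving forcing. In section~\ref{limits}, we show that some hypothesis is needed in general, by removing the forcing relations from the transitive version of theorem~\ref{HRtheorem}. In section~\ref{dichotomy}, we prove that universal forcings exist over a model of G\"odel-Bernays set theory exactly when the class forcing theorem fails there. Section~\ref{intermediate} answers the question with which~\cite{HR} ends.

\section{Some set-theoretic background}\label{background}

Fix a countable transitive model $M$ of $\ZFC$, of height $o$. We write $V_\alpha$ for the rank initial segments of $M$. For $X\of M$, let
$$M[X]=\bigcup_{a\in M}L_o(a,X\cap a),$$
where $L_o(a,b)$ is level $o$ of the constructible hierarchy that starts from the transitive closure of $\{a,b\}$. It is standard that $L_o(b,c)\of L_o(a,d)$ whenever $b,c\in L_o(a,d)$. So the union is directed, and $M[X]\of M[X']$ whenever every $X\cap a$ lies in $M[X']$. Also, $M[X]$ is contained in every outer model that has all the sets $X\cap a$. If $G$ is a generic filter and the values of the usual names form a model $N$ of $\ZF$, then $N=M[G]$. Indeed, each $G\cap a$ has a name, and the value of any name is computed in some inner model $L(a,G\cap a)$ of $N$.

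It costs nothing to allow more classes than the definable ones. Let $\langle M,\C\rangle$ be a countable transitive model of $\GB+\AC$, that is, G\"odel-Bernays set theory with choice for sets. A filter on a forcing in $\C$ is generic if it meets every dense class in $\C$.

For $A\in\C$, consider the formulas of $\mathcal L_{\Ord,\omega}(\in,A)$ in $M$. They are built from atomic formulas by negation, existential quantification and set-sized conjunction, and have finitely many free variables. The \emph{rank} of a formula is the least ordinal above the ranks of its immediate subformulas. For $k\leq o$, let $\Tr_k$ be the satisfaction relation of $\langle M,\in,A\rangle$ for formulas of rank less than $k$. Until the end of section~\ref{main} we assume:
\begin{equation}\label{standing}
A\in\C,\quad \Tr_o\notin\C,\quad\text{and $\lambda\leq o$ is least with }\Tr_\lambda\notin\C.\tag{$\dagger$}
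\end{equation}
Since $\Tr_{k+1}$ is definable from $\Tr_k$ and $A$, the ordinal $\lambda$ is a limit. The case to keep in mind is that where $\C$ consists of the classes definable in $\langle M,\in,A\rangle$. Then \eqref{standing} holds with $\lambda=\omega$, by Tarski's theorem.

For limit ordinals $\beta<\beta'\leq o$, write $\beta\prec_k\beta'$ if the structures $\langle V_\beta,\in,A\cap V_\beta\rangle$ and $\langle V_{\beta'},\in,A\cap V_{\beta'}\rangle$ agree about all formulas in $V_\beta$ of rank at most $k$, with parameters in $V_\beta$. Say that $\beta$ is \emph{$k$-correct} if $\beta\prec_k o$. For each $k<\lambda$, the class of pairs $(j,\beta)$ such that $j\leq k$ and $\beta$ is $j$-correct is definable from $\Tr_{k+1}$, and so belongs to $\C$. The $k$-correct ordinals are closed and unbounded in $o$, by the usual reflection argument.

A \emph{marker} is a pair $b=(\beta,m)$ with $\beta<o$ a limit ordinal and $m<\lambda$. For a limit ordinal $\beta'$ with $\beta<\beta'\leq o$, let $\ell(b,\beta')$ be the greatest $k\leq m$ with $\beta\prec_k\beta'$. It exists because $\prec_0$ always holds and a formula of limit rank is a conjunction of formulas of smaller rank. The \emph{level} of $b$ is $\ell(b)=\ell(b,o)$. We shall never need the level function to be in $\C$. Its approximations $\ell(b,\beta')$, for $\beta'<o$, are uniformly definable from $A$.

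\begin{lemma}\label{levels}
Let $b=(\beta,m)$ and $b'=(\beta',m')$ be markers with $\beta<\beta'$, and let $k=\ell(b')$.
\begin{enumerate}
\item If $\ell(b)<k$, then $\ell(b,\beta')=\ell(b)$.
\item If $\ell(b)=k$, then $\ell(b,\beta')\geq k$.
\item If $\ell(b)>k$, then $\ell(b,\beta')\geq k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\beta'$ is $k$-correct, for $j\leq k$ we have $\beta\prec_j\beta'$ if and only if $\beta$ is $j$-correct. This gives (1) and (2). In (3), $\beta$ is $(k+1)$-correct, and we need only consider formulas $\exists x\,\sigma$ with $\sigma$ of rank $k$. If such a formula holds in $V_{\beta'}$, then it holds in $M$ and hence in $V_\beta$. If it holds in $V_\beta$, then the same witness works in $V_{\beta'}$.
\end{proof}

The next lemma is the only place where we use that $\Tr_\lambda\notin\C$.

\begin{lemma}\label{gap}
Let $F:o\to o$ be in $\C$, and let $\gamma<o$ and $k_0<\lambda$. Then there are $k$ with $k_0\leq k<\lambda$ and a $k$-correct $\beta>\max(\gamma,k)$ such that no ordinal strictly between $\beta$ and $F(\beta)$ is $k$-correct.
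\end{lemma}

\begin{proof}
Suppose not, and fix $k$ with $k_0\leq k<\lambda$. Let $\delta$ be a limit ordinal closed under $F$ and above some $k$-correct ordinal greater than $\max(\gamma,k)$. Let $\beta$ be the greatest $k$-correct ordinal with $\beta\leq\delta$. If $\beta<\delta$, there would be a further one below $F(\beta)<\delta$. So $\delta$ is $k$-correct. It follows that a formula of rank less than $\lambda$ holds of given parameters in $M$ if and only if it holds of them in $V_\delta$ for all sufficiently large limit ordinals $\delta$ closed under $F$. This defines $\Tr_\lambda$ from $F$ and $A$, contrary to \eqref{standing}.
\end{proof}

Next, fix $\theta<o$, and identify subsets of $\theta$ with points of the space $2^\theta$. We mean the full space, not merely its points in $M$. A \emph{code} is a propositional formula in $M$ built from variables $v_\xi$, for $\xi<\theta$, by negation and set-sized conjunction. We confuse a code with the subset of $2^\theta$ that it defines, where $v_\xi$ defines $\{y: y(\xi)=1\}$. By $\Sigma^1_1$ absoluteness, a code is nonempty if and only if it is forced over $M$ to be nonempty by a collapse making it and $\theta$ countable. So emptiness and inclusion of codes are definable in $M$. For a finite partial function $s$ from $\theta$ to $2$, let $[s]$ be the code for $\{y:s\of y\}$.

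Define sets $B_k$ of codes by recursion in $M$. Let $B_0$ consist of the finite Boolean combinations of variables. Let $B_{k+1}$ consist of the finite Boolean combinations of members of $B_k$ and conjunctions $\bigwedge S$ with $S\of B_k$ and $S\in M$. Take unions at limits, including at $o$. The \emph{$k$-hull} of a code $\varphi$ is
$$\varphi^k=\bigwedge\{\psi\in B_k:\varphi\of\psi\}\in B_{k+1}.$$
Hulls contain $\varphi$ and decrease as $k$ grows. If $\varphi\of\psi\in B_k$, then $\varphi^k\of\psi$. Applying this to complements, we see that
\begin{equation}\label{hull}
\text{if $\psi\in B_k$ meets $\varphi^k$, then $\psi$ meets $\varphi$.}\tag{H}
\end{equation}
A \emph{$k$-cover} is a set $S\of B_k$ in $M$ whose union is $2^\theta$. Regard the nonempty members of $B_k$ as a set forcing, ordered by inclusion, and let
$$\Gamma_k=\bigwedge\Bigl\{\,\bigvee E: E\in M\text{ is dense in this forcing}\,\Bigr\}\in B_{k+2}.$$

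\begin{lemma}\label{codes}
Let $k<o$.
\begin{enumerate}
\item Suppose that $U$ is a filter of nonempty members of $B_k$ that meets every $k$-cover, and let $y=\{\xi:v_\xi\in U\}$. Then $U=\{\psi\in B_k:y\in\psi\}$.
\item $\Gamma_k$ meets every nonempty member of $B_k$.
\item If $y\in\Gamma_k$, then $M[y]$ is a set-forcing extension of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is proved by induction on codes, using the covers $\{\psi,\neg\psi\}$ and $\{\bigwedge S\}\cup\{\neg\psi:\psi\in S\}$. For (2), take an $M$-generic filter containing the given code. It meets every $k$-cover, since the nonempty members of a cover are predense. The point $y$ provided by (1) lies in the given code and in $\Gamma_k$. For (3), the filter $\{\psi\in B_k:y\in\psi\}$ is $M$-generic, and it and $y$ are constructible from each other and $B_k$.
\end{proof}

Finally, say that $\A\of2^\theta$ is \emph{certifiable} if there is a class $\T\in\C$ with the following properties. Its members are pairs $(s,e)$, where $s$ is a finite partial function from $\theta$ to $2$ and $e$ is a finite partial function from $M$ to $M$. It is closed under restrictions in both coordinates. And $y\in\A$ if and only if there is a function $f:M\to M$ with $(y\restrict u,f\restrict w)\in\T$ for all finite $u\of\theta$ and $w\of M$. We call $f$ a \emph{certificate} for $y$; it need not be in $\C$. Clearly $2^\theta$ itself is certifiable.

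\begin{lemma}\label{certificates}
If $T\in M$ is a theory extending $\ZFC$, then $\{y\in2^\theta:M[y]\models T\}$ is certifiable, by a class $\T$ uniformly definable in $M$ from $\theta$ and $T$.
\end{lemma}

\begin{proof}
We claim that $M[y]\models T$ if and only if there are a binary relation $E$ on $M$, a satisfaction relation for $\langle M,E\rangle$, a map $i:M\to M$ and an element $\hat y\in M$ such that:
\begin{itemize}
\item the satisfaction relation declares $T$ true;
\item $i$ is an isomorphism of $\langle M,\in\rangle$ with an $E$-transitive part of $\langle M,E\rangle$ containing all the ordinals of $\langle M,E\rangle$;
\item the $E$-members of $\hat y$ are the $i(\xi)$ for $\xi\in y$;
\item each element of $\langle M,E\rangle$ lies in $L(i(a),\hat y)$, as computed there, for some $a\in M$.
\end{itemize}
If $M[y]\models T$, we may copy this countable model onto $M$. Conversely, any such $\langle M,E\rangle$ is well-founded, because its ordinals are, and its transitive collapse is $M[y]$.

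The condition displayed is an existential second-order sentence about $\langle M,\in,y\rangle$. By Skolemizing, we can write it as $\exists\vec f\,\forall\vec x\,\sigma$ with $\sigma$ quantifier-free. Combine the finitely many functions into a single $f:M\to M$ by tagging their arguments. Let $(s,e)\in\T$ if there is no false instance of $\sigma$ that can be evaluated using only the values of $y$ given by $s$ and the values of $f$ given by $e$.
\end{proof}

\section{The main theorem}\label{main}

We shall obtain the main theorem from a more flexible statement. Recall that \eqref{standing} is in force.

\begin{theorem}\label{general}
Suppose that $\A\of2^\theta$ is certifiable by $\T$ and includes $\Gamma_k$ for all $k<\lambda$. Then there is a class forcing in $\C$, uniformly definable from $A$, $\lambda$, $\theta$ and $\T$, whose generic extensions are exactly the models $M[y]$ for $y\in\A$.
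\end{theorem}

Here is the idea. A condition is a finite list of promises about $y$, each attached to a marker, and a promise is binding only up to the level of its marker. A given dense class can be met using markers of bounded level, and we shall see that demands of bounded level cannot exclude any point of $2^\theta$. The stages at which the level reaches a new record have a further duty. They either build a certificate for $y$, or else give up and promise that $y$ is set generic. Since the forcing cannot refer to levels, each stage uses its own approximations to them.

A \emph{stage} is a tuple $(\beta,m,\varphi,a,t)$ consisting of a marker $(\beta,m)$, a nonempty code $\varphi$ called the \emph{label}, a set $a\in M$ called the \emph{task}, and a \emph{tag} $t$. The tag is either an ordinal below $\lambda$ or a finite partial function from $M$ to $M$, these two kinds being coded so as to be distinguishable. Given a sequence of stages $(\beta_i,m_i,\varphi_i,a_i,t_i)$ with increasing $\beta_i$, write
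$$\ell_i=\ell((\beta_i,m_i))\qquad\text{and}\qquad\ell_{ij}=\ell((\beta_i,m_i),\beta_j)\quad\text{for }i<j.$$
Call $i$ a \emph{record} if $\ell_i>\ell_h$ for all $h<i$. Call $i$ a \emph{$j$-record} if $i<j$ and $\ell_{ij}>\ell_{hj}$ for all $h<i$. A \emph{node} is a finite such sequence in which every index $j$ obeys the following rules.
\begin{enumerate}
\item[(a)] $\varphi_j\of\varphi_i^{\ell_{ij}}$ for all $i<j$.
\item[(b)] If some $j$-record has an ordinal tag, then $t_j$ is the tag of the first such $j$-record.
\item[(c)] If $t_j$ is an ordinal $k$, then $\varphi_j\of\Gamma_k$.
\item[(d)] If $t_j$ is a function, then it extends the tags of all $j$-records, and its domain contains $a_i$ for all $i<j$. Moreover there is $s$ with $(s,t_j)\in\T$ and $\varphi_j\of[s]$, such that $\dom s$ contains every $a_i\in\theta$ with $i<j$.
\end{enumerate}

The conditions of the forcing are the nodes together with the \emph{atoms}, which are the finite partial functions from $\theta$ to $2$, coded so as to be distinct from nodes. Nodes are ordered by end-extension and atoms by reverse inclusion. A node lies below an atom $s$ if its last label is contained in $[s]$, where we count $2^\theta$ as the last label of the empty node. The order is transitive by rule (a), since $[s]\in B_0$. The nodes are dense, since below $s$ there is a one-stage node with label $[s]\wedge\Gamma_0$ and tag $0$. The definition mentions only the $\ell_{ij}$, and so the forcing is in $\C$.

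The analysis, on the other hand, uses the true levels. For a finite sequence $p$ of stages, let
$$[p]=\bigwedge_i\varphi_i^{\ell_i}.$$
This code belongs to $B_k$ for any $k$ above the levels in $p$. If a node $p$ lies below an atom $s$, then $[p]\of[s]$. We also note a property of records.
\begin{itemize}
\item[(R)] If $\ell_j\geq\ell_i$ for all $i<j$, then the records before $j$ form an initial segment of the $j$-records. If $j$ is itself a record, they are all of the $j$-records.
\end{itemize}
To see this, let $h\leq j$ be the first index with $\ell_h=\ell_j$. By lemma~\ref{levels}, $\ell_{ij}=\ell_i$ for $i<h$, and if $h<j$ then $\ell_{hj}\geq\ell_h$. There are no records between $h$ and $j$.

The first lemma is a version of the combinatorial lemma behind Ash's labelling systems~\cite{Ash}.

\begin{lemma}\label{consistent}
Let $p$ be a nonempty finite sequence of stages, with increasing ordinals, that obeys rule (a). Let $j$ be the last index at which $\ell_j$ is maximal. Then $[p]$ meets $\varphi_j$.
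\end{lemma}

\begin{proof}
We use induction on the length of $p$. For $i<j$ we have $\ell_{ij}\geq\ell_i$ by lemma~\ref{levels}. So $\varphi_j\of\varphi_i^{\ell_i}$ for all $i\leq j$. Let $r$ be the part of $p$ after $j$. It suffices to show that $[r]$ meets $\varphi_j$, which is clear if $r$ is empty. Otherwise let $h$ be the last index of $r$ with maximal level in $r$, and let $k=\ell_h<\ell_j$. By induction, $[r]$ meets $\varphi_h$. Lemma~\ref{levels} gives $\ell_{jh}\geq k+1$, so that $\varphi_h\of\varphi_j^{k+1}$. Thus $[r]$ meets $\varphi_j^{k+1}$. Since $[r]\in B_{k+1}$, it meets $\varphi_j$ by \eqref{hull}.
\end{proof}

Call a marker \emph{high} for a node $p$ if its ordinal and its level exceed all those occurring in $p$. There are high markers with arbitrarily large ordinal and with any sufficiently large level below $\lambda$. If we append a stage $j$ with a high marker, then $\ell_{ij}=\ell_i$ for all $i<j$. So rule (a) for this stage says simply that $\varphi_j\of[p]$.

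\begin{lemma}\label{extend}
For every node $p$ there is a nonempty code $p^*\of[p]$ with the following property. Given a nonempty code $\varphi\of p^*$, a high marker and a task, we can extend $p$ by a stage with this label, marker and task.
\end{lemma}

\begin{proof}
If no record of $p$ has an ordinal tag, choose $k<\lambda$ with $[p]\in B_k$. Then $[p]$ is nonempty by lemma~\ref{consistent}, and it meets $\Gamma_k$ by lemma~\ref{codes}. Otherwise, let $i$ be the first record with an ordinal tag, and let $k=t_i$. Let $j$ be the last index of maximal level, so that $i\leq j$. By (R) and rule (b) we have $t_j=k$, and so $\varphi_j\of\Gamma_k$. Again $[p]$ meets $\Gamma_k$, by lemma~\ref{consistent}. In either case, let $p^*=[p]\wedge\Gamma_k$ and give the new stage the tag $k$.
\end{proof}

\begin{lemma}\label{sound}
If $G$ is generic, then there is $y\in\A$ such that the atoms in $G$ are the finite restrictions of $y$, and $M[G]=M[y]$.
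\end{lemma}

\begin{proof}
The following classes are in $\C$, and they are dense by lemma~\ref{extend}:
\begin{itemize}
\item for $\gamma<o$, the nodes having a stage with ordinal above $\gamma$;
\item for $a\in M$, the nodes having a stage with task $a$;
\item for $k<\lambda$ and a $k$-cover $S$, the nodes whose last stage has level at least $k$ and label contained in a member of $S$.
\end{itemize}
So the nodes in $G$ are the initial segments of one infinite sequence of stages. Its ordinals are cofinal in $o$, every element of $M$ occurs as a task, and there are infinitely many records, with levels cofinal in $\lambda$.

Let $U$ be the set of $\psi\in B_\lambda$ such that $[p]\of\psi$ for some node $p\in G$. The sets $[p]$ are nonempty and decreasing, so $U$ is a proper filter. By the third family of dense classes, it meets every $k$-cover for $k<\lambda$. Lemma~\ref{codes} provides $y$ with $U=\{\psi\in B_\lambda:y\in\psi\}$. In particular, $y\in[p]$ for all nodes $p\in G$.

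Each atom $s\in G$ lies above a node of $G$, and so $s\of y$. For finite $u\of\theta$, the cover $\{[s]:\dom s=u\}$ shows that $G$ contains an atom with domain $u$, which must be $y\restrict u$. Each $a\in M$ contains only finitely many nodes of $G$. Hence $G\cap a$ is computed from $y$ and sets in $M$, and $y$ is computed from the atoms in $G$. This gives $M[G]=M[y]$.

It remains to see that $y\in\A$. Suppose first that some record has an ordinal tag, and let $k$ be the tag of the first one. By (R) and rule (b), all later records have tag $k$. One of them, say $j$, has level at least $k+2$. Since $\varphi_j\of\Gamma_k\in B_{k+2}$, we have $y\in\varphi_j^{\ell_j}\of\Gamma_k\of\A$.

Otherwise all records have functions as tags. By (R) and rule (d), these increase to a total function $f:M\to M$. Given finite $u\of\theta$ and $w\of M$, take a record $j$ occurring after all members of $u\cup w$ have appeared as tasks, and take $s$ as in rule (d). Then $y\in\varphi_j^{\ell_j}\of[s]$. So $(y\restrict u,f\restrict w)$ is a restriction of $(s,t_j)$ and belongs to $\T$. Thus $f$ is a certificate for $y$.
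\end{proof}

For the converse, fix $y\in\A$ with a certificate $f$. Call a node $p$ \emph{faithful} if $y\in[p]$ and the tags of all its records are finite restrictions of $f$. The empty node is faithful.

\begin{lemma}\label{faithful}
If $p$ is faithful and $D\in\C$ is dense, then $p$ has a faithful extension in $D$.
\end{lemma}

\begin{proof}
Let $e$ be the restriction of $f$ to the tasks of $p$ together with the domains of the tags of its records. Let $s$ be the restriction of $y$ to those tasks of $p$ that lie in $\theta$. Put $\chi=[p]\wedge[s]$, so that $y\in\chi$. Fix $k_0<\lambda$ above the levels of $p$, so that $\chi\in B_{k_0}$, and fix $\gamma$ above the ordinals of $p$.

Let $F(\beta)$ be the least $\delta>\beta$ such that every node of the form $p\concat(\beta,k,\varphi,\emptyset,e)$, with $k<\beta$ and $\varphi\in B_\beta$, has an extension in $D\cap V_\delta$. These nodes form a set in $M$, and so $F$ is a total function in $\C$. Take $k$ and $\beta$ as in lemma~\ref{gap}, and let $\delta=F(\beta)$. The marker $(\beta,k)$ has level $k$ and is high for $p$. So for each nonempty $\varphi\of\chi$ in $B_{k+1}$, the sequence
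$$p_\varphi=p\concat(\beta,k,\varphi,\emptyset,e)$$
is a node, with $s$ witnessing rule (d). It has an extension $p_\varphi\concat r$ in $D\cap V_\delta$. For any such $r$, the ordinals of $r$ lie strictly between $\beta$ and $\delta$, so their levels are less than $k$. This has two consequences. First, $[r]\in B_k$, and the code $[r]$ is obtained from $r$ by a function in $\C$. Second, $[r]$ meets $\varphi$, by lemma~\ref{consistent} applied to $p_\varphi\concat r$.

Now fix a well-order of $V_\delta$ in $M$, and carry out the following recursion in $\langle M,\C\rangle$. Given $r_\mu$ for $\mu<\nu$, let
$$\chi_\nu=\chi\wedge\bigwedge_{\mu<\nu}\neg[r_\mu]\in B_{k+1}.$$
If $\chi_\nu$ is empty, stop. Otherwise let $r_\nu$ be least with $p_{\chi_\nu}\concat r_\nu\in D\cap V_\delta$. Since $[r_\nu]$ meets $\chi_\nu$, the $r_\nu$ are distinct elements of $V_\delta$. So the recursion stops at some ordinal of $M$, and then the sets $[r_\nu]$ cover $\chi$.

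Let $\nu$ be least with $y\in[r_\nu]$. Then $y\in\chi_\nu$ as well. So the condition $q=p_{\chi_\nu}\concat r_\nu\in D$ satisfies
$$y\in[p]\cap\chi_\nu^k\cap[r_\nu]=[q].$$
Its records are those of $p$ and the stage with ordinal $\beta$, whose tag is $e\of f$. Thus $q$ is faithful.
\end{proof}

\begin{proof}[Proof of theorem~\ref{general}]
By lemma~\ref{sound}, every generic extension has the stated form. Given $y\in\A$, use lemma~\ref{faithful} and the countability of $\C$ to build a descending sequence of faithful nodes meeting every dense class in $\C$. It generates a generic filter $G$. Every atom in $G$ lies above a faithful node and so is a restriction of $y$. Hence $y$ is the point given by lemma~\ref{sound}, and $M[G]=M[y]$.
\end{proof}

\begin{theorem}\label{theory}
Assume \eqref{standing}, and let $T\in M$ be a theory extending $\ZFC$ that holds in all set-forcing extensions of $M$. Then there is a class forcing, uniformly definable from $A$, $\lambda$ and $T$, whose generic extensions are exactly the outer models of $M$ that satisfy $T$ and are generated by a set.
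\end{theorem}

\begin{proof}
For each $\theta<o$, the family $\{y\in2^\theta:M[y]\models T\}$ is certifiable by lemma~\ref{certificates}, and it includes every $\Gamma_k$ by lemma~\ref{codes}. Apply theorem~\ref{general}, and take the lottery sum of the resulting forcings over all $\theta$.
\end{proof}

The main theorem is the case where $\C$ consists of the definable classes, $A=\emptyset$, $\lambda=\omega$ and $T=\ZFC$.

\begin{corollary}
Let $M$ be a countable transitive model of $\ZFC$.
\begin{enumerate}
\item Every outer model of $M$ is contained in a generic extension of $M$ by $\U$.
\item If $M\models V=L$, there is a definable class forcing whose generic extensions are exactly the outer models that are generated by a set and in which $0^\sharp$ does not exist.
\end{enumerate}
\end{corollary}

\begin{proof}
An outer model of $M$ is countable, since each of its rank initial segments is coded by a subset of one of its ordinals and has size less than $o$. By Jensen's coding theorem~\cite{BJW}, every countable transitive model of $\ZFC$ has an outer model satisfying $V=L[x]$ for a real $x$. This model is $M[x]$, which gives (1). For (2), apply theorem~\ref{theory} to the theory $\ZFC+{}$``$0^\sharp$ does not exist.''
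\end{proof}

Statement (2) says that the dividing line proposed in the genericity conjecture is realized exactly by one forcing, for the present notion of extension.

\section{Universes with $0^\sharp$}\label{sharp}

A model with a measurable cardinal is not generated by a set over its $L$. Nevertheless, it is a class-forcing extension of its $L$.

\begin{theorem}\label{sharptheorem}
There is a class forcing $\P$, definable without parameters, with the following property for every countable transitive $M\models\ZFC+V=L$. All generic extensions of $M$ by $\P$ satisfy $\ZFC$, and every outer model of $M$ in which $0^\sharp$ exists is one of them.
\end{theorem}

Let $\R$ be the Easton-support product, in $M$, of the forcings $\Add(\mu^+,1)$ over all infinite cardinals $\mu$. This forcing is tame and has definable forcing relations. The construction of generics for such forcings from $0^\sharp$ is well known; see~\cite[chapter~3]{Fr00}. We need only observe that it leaves room to code.

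\begin{lemma}\label{sharplemma}
If $N$ is an outer model of $M\models V=L$ in which $0^\sharp$ exists, then there is an $M$-generic $g\of\R$ with $N=M[g][0^\sharp]$.
\end{lemma}

\begin{proof}
Since $N$ is countable, there is $Y\of o$ whose proper initial segments lie in $N$ and in which a translate of each set of ordinals of $N$ occurs as an interval. Let $\langle i_\xi:\xi<o\rangle$ enumerate the Silver indiscernibles of $N$. For an indiscernible $i$, the part $\R_{<i}$ of the product below $i$ equals $\R\cap L_i$. It is $i$-c.c.\ in $M$, because $i$ is Mahlo there. We define an increasing sequence of $M$-generic filters $g_\xi\of\R_{<i_\xi}$. Choose any $g_0$ in $N$, using that $L_{i_0}$ is countable in $N$. At limits take unions, which are generic by the chain condition.

Suppose $g_\xi$ is given, and let $i=i_\xi$ and $i'=i_{\xi+1}$. The part $\R'$ of the product between $i$ and $i'$ is ${\leq}i$-closed and $i'$-c.c.\ in $M$, so its maximal antichains in $M$ belong to $L_{i'}$. Let $H_n$ consist of the elements of $L_{i'}$ obtained by applying one of the first $n$ Skolem terms of $L$ to ordinals at most $i$ and to $i_{\xi+1},\dots,i_{\xi+n}$. Then $H_n$ belongs to $M$ and has size at most $i$ there. By remarkability, $L_{i'}=\bigcup_nH_n$.

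Let $r_0\in\R'$ set the first bit at the coordinate $(i^+)^M$ equal to $1$ if $\xi\in Y$ and to $0$ otherwise. Let $r_{n+1}$ be the $L$-least extension of $r_n$ lying below a member of each maximal antichain of $\R'$ in $H_n$; it exists by closure. These conditions generate an $M$-generic filter on $\R'$. This filter adds no subsets of $\R_{<i}$, so it is mutually generic with $g_\xi$. Let $g_{\xi+1}$ be the product of the two.

Let $g=\bigcup_\xi g_\xi$. If $D$ is a dense class definable from parameters in $L_{i_\xi}$, then $D\cap L_{i_\xi}$ is dense in $\R_{<i_\xi}$, since $L_{i_\xi}\prec M$. So $g$ is generic. Each $g_\xi$ is defined in $N$ from $g_0$ and $Y\cap\xi$, so $M[g]\of N$. Conversely, $Y\cap\xi$ is constructible from $g_\xi$ and $0^\sharp$. So $M[g][0^\sharp]$ contains every set of ordinals of $N$, and therefore equals $N$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{sharptheorem}]
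If $g\of\R$ is generic, then $\langle M[g],\in,g\rangle$ satisfies $\ZFC$. Let $\U_g$ be the forcing of theorem~\ref{theory} for this structure and its definable classes, with $A=g$, $\lambda=\omega$ and $T=\ZFC$. Its definition is independent of $g$, and we let $\P=\R*\dot\U_{\dot g}$. The usual factor lemma for iterations requires forcing relations only for the first factor. So the $M$-generic filters $K\of\P$ correspond to the pairs $(g,H)$ in which $g\of\R$ is $M$-generic and $H\of\U_g$ is generic over $\langle M[g],\in,g\rangle$.

For such a pair, $N=M[g][H]$ satisfies $\ZFC$. Each $K\cap a$ is computed from set-sized pieces of $g$ and $H$, so $M[K]\of N$. Conversely, any $c\in M[g]$ and the set $H\cap c$ are computed in the inner model $L(a,K\cap a)$ of $N$, for large enough $a\in M$. So $M[K]=N$. Thus the generic extensions by $\P$ are exactly the outer models generated by a set over some $M[g]$. Now apply lemma~\ref{sharplemma}.
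\end{proof}

\section{What the argument does not show}\label{limits}

These theorems give no new relative consistency results, since the generic filter that produces a model is built from that model. Nor does $\ZFC$ hold with a predicate for the filter, whose stages form an $\omega$-sequence cofinal in the ordinals.

More importantly, one cannot hope to obtain all outer models. The reason is that a small part of the forcing theorem is always available. Say that $X\of M$ is \emph{implicitly definable} over $\langle M,\in,A\rangle$ if it is the only subset of $M$ satisfying some first-order sentence about $\langle M,\in,A,X\rangle$. A truth predicate is an example. The second part of the next lemma is the argument of~\cite{HR}.

\begin{lemma}\label{implicit}
Suppose that $\langle M,\in,A\rangle\models\ZFC$ is countable and transitive, that $H$ is generic for a class forcing definable in this structure, and that $X$ is implicitly definable over it. Then $X$ is definable in $\langle M,\in,A\rangle$ in either of the following cases.
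\begin{enumerate}
\item $X$ is definable in $\langle M,\in,A,H\rangle$.
\item The forcing has definable forcing relations, and $X$ is definable in the extension, allowing predicates for $M$ and $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), the relevant statements involve no names. Say that $p$ forces $q\in\dot H$ if the conditions below $q$ are dense below $p$. Treat the other atomic formulas in the obvious way, and use the usual clauses for the connectives and for quantifiers over $M$. For each formula this gives a definable relation, and the truth lemma follows by the usual induction. In case (2), the forcing relations extend to formulas with the extra predicates~\cite{GHHSW}.

In both cases some $p\in H$ forces that the class given by the definition of $X$ satisfies the implicit definition. So every generic filter containing $p$ yields the same class $X$. Every condition lies in a generic filter, and hence $a\in X$ if and only if $p$ forces this.
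\end{proof}

For this section and section~\ref{intermediate}, suppose that there is an inaccessible cardinal. By the L\"owenheim-Skolem theorem, there is a countable transitive $M\models V=L$ with classes $Y,Z\of o$ such that $\langle M,\in,Y,Z\rangle\models\ZFC$, where $Y$ canonically codes truth in $\langle M,\in\rangle$ and $Z$ canonically codes truth in $\langle M,\in,Y\rangle$. In $M$, let $\mu_\alpha=\aleph_{\omega\cdot(\alpha+1)}$ and $\delta_\alpha=\mu_\alpha^+$. Let $G$ be generic over $\langle M,\in,Y,Z\rangle$ for the Easton-support product of all the forcings $\Add(\delta_\alpha,1)$. For $S\of o$ definable in that structure, let $N_S=M[G\restrict S]$.

Each $N_S$ satisfies $\ZFC$. The class $S$ is definable in $N_S$, as the class of $\alpha$ for which $\delta_\alpha$ has an $L$-generic Cohen subset. The model of Hamkins and Reitz is $N_Y$, and they show that its $\HOD$ and its mantle are both $M$~\cite[sections~3 and~6]{HR}.

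\begin{theorem}\label{hod}
There is no class forcing definable in $M$ with an $M$-generic filter $H$ such that $N_Y=M[H]$. Thus a transitive model of $\ZFC$ need not be a class-forcing extension of its $\HOD$ or of its mantle, whether or not the forcing relations are definable.
\end{theorem}

\begin{proof}
Suppose that $N_Y=M[H]$. By lemma~\ref{implicit} and Tarski's theorem, it suffices to define $Y$ in $\langle M,\in,H\rangle$.

The forcing leading to $N_{Y\cap\alpha}$ has size less than $\mu_\alpha$. By Easton's lemma, for any $S$, every function from $\mu_\alpha$ to $M$ in $N_S$ lies in $N_{S\cap\alpha}$. If $\alpha\notin S$, the same holds for functions from $\delta_\alpha$ to $M$.

Let $w\in N_Y$ be a subset of a set in $M$. Call $w$ \emph{$\alpha$-simple} if it is the union of some of the members of a family $\mathcal F\in M$ of size at most $\mu_\alpha$. This holds if and only if $w\in N_{Y\cap\alpha}$. For if $w$ has a name $\dot w$ in the small forcing, we may use the sets $\{x:p\Vdash\check x\in\dot w\}$. Conversely, if $w$ is $\alpha$-simple, then it is determined by $\{b\in\mathcal F:b\of w\}$, which lies in $N_{Y\cap\alpha}$. We claim that
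$$\alpha\notin Y\iff H\cap z\text{ is $\alpha$-simple for all $z\in M$ of size at most $\delta_\alpha$}.$$
The right side is first-order over $\langle M,\in,H\rangle$, so this will finish the proof.

The forward implication follows from Easton's lemma. For the converse we use an approximation argument, as in~\cite{Ham}. Suppose that $\alpha\in Y$ and the right side holds. Let $N'=N_{Y\setminus\{\alpha\}}$, so that $N_Y=N'[c]$ with $c$ generic for $\Add(\delta_\alpha,1)^M$, a forcing of size $\delta_\alpha$. Since $M[H]\not\of N'$, there is $a\in M$ with $H\cap a\notin N'$. Let $\dot w\in N'$ be a name for this set, and let $q_0\in c$ force that $\dot w$ is a subset of $a$ not in $N'$. In $N'$, choose for each $q\leq q_0$ some $x_q\in a$ whose membership in $\dot w$ is not decided by $q$. The set of these $x_q$ lies in $N_{Y\cap\alpha}$, and so is covered by some $z\of a$ in $M$ of size at most $\delta_\alpha$. By assumption $H\cap z\in N_{Y\cap\alpha}\of N'$. So some $q\leq q_0$ decides all of $\dot w\cap z$, contrary to the choice of $x_q$.
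\end{proof}

Theorem~\ref{hod} also applies when the extension is taken to consist of the values of the usual names, as in~\cite{HR}, since a $\ZF$ model of that form equals $M[H]$. Our positive results do use the constructible closure. Lemma~\ref{implicit} shows at least that nice names cannot suffice. If every set of ordinals in an outer model $N$ of $M\models V=L$ had the form $\{\xi:\exists p\in H\ (\xi,p)\in\tau\}$ with $\tau\in M$, then $N$ could be interpreted in $\langle M,\in,H\rangle$. If $N$ had $0^\sharp$, this would define truth for $M$ there.

\section{The class forcing theorem}\label{dichotomy}

The \emph{class forcing theorem} is the assertion that every class forcing has forcing relations. Gitman, Hamkins, Holy, Schlicht and Williams~\cite{GHHSW} proved that over $\GB+\AC$ it is equivalent to the principle $\ETR_{\Ord}$ of elementary class recursion along the ordinals, and also to the existence of a truth predicate for $\mathcal L_{\Ord,\omega}(\in,A)$ for every class $A$. It turns out that any failure of this principle makes class forcing universal.

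\begin{theorem}
For a countable transitive model $\langle M,\C\rangle$ of $\GB+\AC$, the following are equivalent.
\begin{enumerate}
\item The class forcing theorem fails in $\langle M,\C\rangle$.
\item There is a forcing in $\C$ whose generic extensions are exactly the models $M[y]$, for arbitrary bounded subsets $y$ of $o$.
\item Every real belongs to a generic extension of $M$ by some forcing in $\C$.
\end{enumerate}
When they hold, there is also a forcing in $\C$ whose generic extensions are exactly the outer models of $M$ generated by a set.
\end{theorem}

\begin{proof}
If (1) holds, then \eqref{standing} holds for some $A$. We obtain (2) from theorem~\ref{general} with $\A=2^\theta$, taking the lottery sum over $\theta$. The last sentence follows from theorem~\ref{theory}. Clearly (2) implies (3).

Suppose that the class forcing theorem holds. Let $e:\omega\to M$ be a bijection, let $\langle X_n:n<\omega\rangle$ enumerate $\C$, and let $x$ be a real coding the relations
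$$E=\{(i,j):e(i)\in e(j)\}\qquad\text{and}\qquad C=\{(n,j):e(j)\in X_n\}.$$
Suppose toward a contradiction that $x\in M[G]$, where $G$ is generic for some $\P\in\C$. Consider the infinitary propositional formulas in $M$ with variables ``$q\in\dot G$'' for $q\in\P$. By $\ETR_{\Ord}$, the forcing relation for all of these formulas is a class in $\C$, and the truth lemma holds for it by induction.

The usual recursion on ramified terms translates statements about $L_\alpha(a,G\cap a)$ into such formulas, uniformly in $M$. So there are arrays of formulas $E_{ij}$ and $C_{nj}$ in $M$ whose truth values under $G$ give $E$ and $C$. By recursion on $b\in M$, define
$$\varepsilon_{jb}=\bigwedge_i\Bigl(E_{ij}\leftrightarrow\bigvee_{c\in b}\varepsilon_{ic}\Bigr)\qquad\text{and}\qquad\psi_{nb}=\bigvee_j(\varepsilon_{jb}\wedge C_{nj}).$$
Under $G$, the formula $\varepsilon_{jb}$ holds if and only if $e(j)=b$. So $\psi_{nb}$ holds if and only if $b\in X_n$.

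Fix $n$. The conditions that either decide every $\psi_{nb}$ in agreement with $X_n$, or decide some $\psi_{nb}$ in disagreement with $X_n$, form a dense class in $\C$. A member $p$ of $G$ in this class must be of the first kind, and then $X_n=\{b:p\Vdash\psi_{nb}\}$. So every class in $\C$ has this form for some $p$ and $n$. But the diagonal class $\{(p,n):p\nVdash\psi_{n,(p,n)}\}$ is in $\C$ and has no such form. So (3) fails.
\end{proof}

\section{The intermediate model theorem}\label{intermediate}

By the main theorem, the intermediate model property holds for class forcing in a strong form among models generated by sets. If $M\of W\of N$ are countable transitive models of $\ZFC$ of the same height, and $W$ and $N$ are generated over $M$ by sets, then $W$ is a $\U$-extension of $M$ and $N$ is a $\U$-extension of $W$.

For forcing with definable forcing relations, Hamkins and Reitz showed that both halves of the property can fail at once. Their models are $\omega$-nonstandard, and they left open whether transitive examples exist~\cite[section~7]{HR}. These can be found by adapting Friedberg's jump inversion~\cite{Fbg}.

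\begin{theorem}
If there is an inaccessible cardinal, then there are transitive models $N_0\of N_1\of N_2$ of $\ZFC$ with the same ordinals such that $N_2$ is a generic extension of $N_0$ by a definable class forcing with definable forcing relations, but $N_1$ is not such an extension of $N_0$, and $N_2$ is not such an extension of $N_1$.
\end{theorem}

\begin{proof}
Take $M$, $Y$, $Z$ and the models $N_S$ from section~\ref{limits}. Using $Y$, enumerate the dense subclasses of $2^{<\Ord}$ definable in $M$ as $\langle D_\xi:\xi<o\rangle$. Working in $\langle M,\in,Y,Z\rangle$, let $x_0=\emptyset$ and take unions at limits. Let $x_{\xi+1}$ be the $L$-least member of $D_\xi$ extending $x_\xi\concat\langle Z(\xi)\rangle$, where we identify classes with their characteristic functions. The class $X=\bigcup_\xi x_\xi$ is $M$-generic. So $Y$ is not definable in $\langle M,\in,X\rangle$, by lemma~\ref{implicit}. But $Z$ is definable in $\langle M,\in,X,Y\rangle$, since there we can repeat the recursion, reading $Z(\xi)$ from the bit of $X$ that follows $x_\xi$.

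Let $N_i=N_{S_i}$, where
\begin{align*}
S_0&=\{3\cdot\alpha:\alpha\in Y\},\\
S_1&=\{3\cdot\alpha:\alpha<o\}\cup\{3\cdot\alpha+1:\alpha\in X\},\\
S_2&=\{3\cdot\alpha,\ 3\cdot\alpha+1:\alpha<o\}\cup\{3\cdot\alpha+2:\alpha\in Y\}.
\end{align*}
Then $Y$ is definable in $N_0$ and in $N_2$, and $X$ is definable in $N_1$. The model $N_2$ is a generic extension of $N_0$ by the product on $S_2\setminus S_0$. This forcing is definable in $N_0$, and it has definable forcing relations because it is the increasing union of its set-sized factors~\cite[section~6]{HKLNS}.

By lemma~\ref{implicit}, $Z$ is not definable in $N_0$, since it would then be definable in $\langle M,\in,Y\rangle$, contrary to Tarski's theorem. Likewise $Y$ is not definable in $N_1$, since it would then be definable in $\langle M,\in,X\rangle$.

Now $Z$ is implicitly definable over $N_0$, and it is definable in $N_1$ with the help of the class $Y$ of $N_0$. So by lemma~\ref{implicit}, $N_1$ is not an extension of $N_0$ of the stated kind. And $Y$ is implicitly definable over $N_1$ and definable in $N_2$. So $N_2$ is not an extension of $N_1$ of the stated kind.
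\end{proof}

The main question remains open for outer models that are not generated by a set and lack $0^\sharp$, where theorem~\ref{hod} shows that the answer cannot always be positive. We also do not know whether the constructible closure can be avoided in theorem~\ref{sharptheorem}.

\begin{question}
Can a countable transitive model of $\ZFC$ in which $0^\sharp$ exists consist exactly of the values of the usual names, under a generic filter for a class forcing definable in its $L$?
\end{question}

\end{document}
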